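\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym}

\def\ee{\epsilon}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Balanced tables from circular quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study circular quadrangles of prescribed shape and size inscribed in a Lipschitz graph. It is proved that a table whose four feet lie on a circle has an equilibrium position on every terrain of sufficiently small slope, the bound on the slope depending only on the table. This was conjectured by A.~Martin in 2005. The center of the table can be kept arbitrarily close to a given vertical axis, but for almost every table it cannot always be kept on the axis.
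\end{abstract}

\section{Introduction}

A table, reduced to its four feet, is in equilibrium on a terrain, defined as the graph of a function of two variables, if all four feet lie on the graph. A square or rectangular table can be brought to equilibrium by turning it, provided the slope is at most $1/\sqrt2$ (\cite{Ma,BLPR}). For other tables there is an obvious obstruction: four points which fit both on a plane and on a large sphere lie on a circle. Martin \cite[\S4]{Ma} conjectured that on smooth terrains of small slope there is no other obstruction (see also \cite[Problem~11]{KT}).

The closest results are those of Gournay \cite{Go}, who turns the table about a fixed vertical axis. This succeeds on all terrains of small slope if the feet are vertices of a regular polygon and satisfy a non-degeneracy condition. For an arbitrary circular table it succeeds on the graph of $\ee f$ when $f$ is generic and $\ee$ is below a threshold \textit{depending on $f$}. For two special tables it fails on terrains of arbitrarily small slope. Martin's conjecture, which allows any motion, is listed as open in \cite[\S1.5]{Go}. The theorem of Greene and Lobb \cite{GL} gives similar copies of a circular quadrangle on smooth closed level curves (cf.~\cite{YZ}), but does not prescribe their size.

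In this paper we prove Martin's conjecture for all circular tables and all Lipschitz terrains of small slope. In fact the slope may be large if the relief is correspondingly low, and an arbitrarily small displacement of the axis is enough. We also show that for almost every table some displacement is necessary, which answers another question of \cite[\S1.5]{Go}. Our bound on the slope comes from a compactness argument, and we obtain no numerical value for it. Terrains which are both steep and high, or merely continuous, are not covered.

An infinitesimal counterpart appears in the work of Bobenko and Tsarev \cite{BT}. They showed that an infinitesimal circular quadrangle inscribed in a surface detects its principal directions. Their proof uses the pencil of conics through four concyclic points, and compares the surface with a model from M\"obius geometry on which the construction is exact. Lemmas~\ref{conic} and~\ref{exact} resemble these two steps, for a quadrangle of finite size and with spheres as the models.

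Section~\ref{sec2} contains the main theorems and an exact identity for the gap under the fourth foot. In Section~\ref{sec3} we study the linear relation between the four heights which this identity produces. Section~\ref{sec4} contains the proofs of the main theorems and the result on a fixed axis.

The following notation is used throughout. The horizontal plane is $\bbC$, with Euclidean product $\langle\cdot,\cdot\rangle$. A \textit{circular table} consists of four distinct points $p_j=e^{i\alpha_j}$. No three of them are collinear, so there are nonzero real numbers $\lambda_j$, necessarily of both signs, with
\begin{equation}\label{lambda}
\sum\lambda_j=0,\qquad \sum\lambda_jp_j=0 .
\end{equation}
We write $w=e^{i\theta}$, $\bbT=\bbR/2\pi{\mathbb Z}$ and $A_d=\{x: 1-d\le|x|\le1+d\}$. The real span of $1$, $\Re x$, $\Im x$, $|x|^2$ is denoted by $\cS$. For a map $e$ we put $\|e\|=\sup|e|+\Lip e$. Constants may depend on the table.

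\section{Equilibrium positions from circles}\label{sec2}

The \textit{upright} positions of the table, in which its top faces upwards, are those with the feet at the points $P_j=(x_j,z_j)\in\bbC\times\bbR$ given by
\begin{equation}\label{pos}
x_j=c+S_\sigma(wp_j),\qquad z_j=h+\langle\sigma,wp_j\rangle,\qquad
S_\sigma=(I-\sigma\sigma^T)^{1/2}.
\end{equation}
Here $(c,h)$ is the center of the circle through the feet, $\theta$ is the angle of turning, and the vector $\sigma$, $|\sigma|<1$, measures the tilt. The position is rigid because $|S_\sigma y|^2+\langle\sigma,y\rangle^2=|y|^2$.

\begin{itemize}
\item \textbf{\underline{Three-legged construction.}} Take a bounded Lipschitz function $f:\bbC\to\bbR$ and put
$$m=\sup|f|,\qquad \ee=m\,(1+\Lip f).$$
For given $c$ and $\theta$ choose $h$ and $\sigma$ so that $P_1$, $P_2$, $P_3$ lie on the graph of $f$. For small $\ee$ there is exactly one such choice (Lemma~\ref{tripod}). The \textit{gap} under the fourth foot is
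$$\Delta(c,\theta)=z_4-f(x_4).$$
Its zeros are the upright equilibrium positions.
\end{itemize}

\begin{theorem}\label{main}
For every circular table and every $\delta>0$ there are $\ee_0>0$ and $d>0$ with the following property. If $\ee\le\ee_0$, then either $\Delta$ takes both signs on the set $|c|\le\delta$, or the terrain over $A_d$ is a part of a sphere or a plane and $\Delta(0,\theta)\equiv0$. In both cases the table has an upright equilibrium position with $|c|\le\delta$.
\end{theorem}

Martin's conjecture follows in a local form.

\begin{theorem}\label{martin}
For every circular table and every $\delta>0$ there is $L_0>0$ such that the table has an equilibrium position with $|c|\le\delta$ on the graph of every function $f$ on the disc $|x|\le1+\delta$ with $\Lip f\le L_0$.
\end{theorem}

The proofs are given in Section~\ref{sec41}. We prepare them by examining circular quadrangles on quadrics (Lemma~\ref{conic}) and on spheres (Lemma~\ref{exact}).

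\begin{lemma}\label{conic}
The number $\Lambda=\sum\lambda_jp_j^2$ is not zero. If $g(x)=\Re(Bx^2)+g_0(x)$ with $B\in\bbC$ and $g_0\in\cS$, then
$$\sum\lambda_j\,g(c+wp_j)=\Re(B\Lambda w^2).$$
\end{lemma}
\textsl{Proof.} By (\ref{lambda}) and its conjugate, $\sum\lambda_jp_j^n=0$ for $n=-1,0,1$. If this also held for $n=2$, a Vandermonde determinant of the distinct points $p_j$ would vanish. The function $g_0$ coincides with an affine function on the circle $|x-c|=1$, so it contributes nothing to the sum. Expanding $(c+wp_j)^2$ gives the formula. $\Box$

This is an algebraic form of the lemma on conics in \cite[Lemma~2]{BT}. For $B\ne0$ the sum vanishes when the four points lie on a conic with the same quadratic part as $g$. Then the bisectors of the diagonals are parallel to the axes of the conic. So a turning table wobbles in both senses on a quadric unless $B=0$.

\begin{lemma}\label{tripod}
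For small $\ee$ the three-legged construction has a unique solution. It depends continuously on $(c,\theta)$, satisfies $|h|+|\sigma|\le Cm$, and
\begin{equation}\label{feet}
x_j(c,\theta)=c+wp_j+e_j(c,\theta),\qquad j=1,\ldots,4,
\end{equation}
with $\|e_j\|\le C\ee$.
\end{lemma}
\textsl{Proof.} Put $L=\Lip f$. The equations are
$$h+\langle\sigma,wp_j\rangle=f\big(c+S_\sigma(wp_j)\big),\qquad j=1,2,3.$$
Their left side is an invertible linear function of $(h,\sigma)$, depending smoothly on $\theta\in\bbT$. Applying its inverse we get a fixed point equation $(h,\sigma)=F(h,\sigma;c,\theta)$ with $|F|\le Cm$. We have $S_\sigma-I=O(|\sigma|^2)$, and the derivative of $S_\sigma$ is $O(|\sigma|)$. Hence on the ball of radius $Cm$ the Lipschitz constant of $F$ is $O(Lm)$ in $(h,\sigma)$ and $O(L+m)$ in $(c,\theta)$.

For small $\ee$ the map is a contraction, and its fixed point has Lipschitz constant $O(L+m)$. Therefore $e_j=(S_\sigma-I)(wp_j)$ has size $O(m^2)$ and Lipschitz constant $O(m(L+m))$. $\Box$

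The next Lemma allows us to subtract any sphere from the terrain without making an error.

\begin{lemma}\label{exact}
For $a,\kappa\in\bbR$ and $b\in\bbC$ put
\begin{equation}\label{u}
u(x)=f(x)-a-\langle b,x\rangle-\kappa\big(|x|^2+f(x)^2\big).
\end{equation}
Then in the three-legged construction
\begin{equation}\label{identity}
\sum\lambda_j\,u(x_j)=-\lambda_4\,\Delta\cdot\Big(1-\kappa\big(z_4+f(x_4)\big)\Big).
\end{equation}
\end{lemma}
\textsl{Proof.} Let $s(x,z)=z-a-\langle b,x\rangle-\kappa(|x|^2+z^2)$, so that $u(x)=s(x,f(x))$. On any circle in space $s$ coincides with an affine function. The feet lie on a circle and satisfy $\sum\lambda_jP_j=0$, hence $\sum\lambda_js(P_j)=0$. Since $s(P_j)=u(x_j)$ for $j\le3$, the left side of (\ref{identity}) equals $\lambda_4\big(s(x_4,f(x_4))-s(x_4,z_4)\big)$. This is the right side. $\Box$

\textit{Remark}. The usual approximation of the gap by a multiple of $\sum\lambda_jf(c+wp_j)$ has an error of third order in the slope (\cite[Theorem~A]{Go}). On a terrain close to a sphere this error can exceed the sum itself. In (\ref{identity}) the tilt enters only through the positions $x_j$, and $u$ may be multiplied by an arbitrarily large constant.

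\section{Local results}\label{sec3}

\subsection{Horizontal quadrangles and quadrics}\label{sec31}

We first consider the case $e_j=0$. The following statement is due to Gournay \cite[Theorem~D]{Go}. We include a proof, which eliminates the terms one after another by differentiation, as in Abel's method for functional equations.

\begin{lemma}\label{kernel}
Let $0<r<1$ and let $v$ be a smooth real function on the interior of $A_r$. If $\sum\lambda_jv(c+wp_j)=0$ for all $|c|<r$ and all $\theta$, then $v\in\cS$.
\end{lemma}
\textsl{Proof.} Write $\partial=\partial/\partial x$ and $\bar\partial=\partial/\partial\bar x$. The operator
$$X_l=-i\,\partial_\theta-wp_l\,\partial_c+\bar w\bar p_l\,\partial_{\bar c}$$
corresponds to turning about the $l$-th foot. For a smooth function $g$ we have
$$X_l\big(w^ng\big)=n\,w^ng+(p_j-p_l)\,w^{n+1}\partial g-(\bar p_j-\bar p_l)\,w^{n-1}\bar\partial g,$$
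where $g$ and its derivatives are evaluated at $c+wp_j$.

Call $\sum_{|n|\le M}w^ng_n(c+wp_j)$ a $j$-term of degree $M$ with leading coefficient $g_M$. The operator $\prod_{|n|\le M}(X_l-n)$ annihilates all $l$-terms of degree $M$. For $j\ne l$ it sends a $j$-term of degree $M$ to a $j$-term of degree $3M+1$ with leading coefficient $(p_j-p_l)^{2M+1}\partial^{2M+1}g_M$.

Apply these operators to the given equation with $(l,M)=(4,0)$, $(3,1)$, $(2,4)$ in turn. We obtain an identically vanishing $1$-term of degree $13$, whose leading coefficient is a nonzero multiple of $\partial^{13}v$. A point $x$ of the open annulus can be written as $c+wp_1$ with $|c|<r$ for a whole arc of values of $w$. So all the coefficients vanish at $x$. Thus $\partial^{13}v=0$, and $\bar\partial^{13}v=0$ because $v$ is real. All derivatives of order $25$ vanish and the annulus is connected, so $v$ is a polynomial.

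Every partial derivative of $v$ satisfies the same equation. Suppose that $\partial^2v\ne0$. Then some partial derivative $g$ of $v$ with respect to the real coordinates, possibly $v$ itself, has $\partial^2g=B$ with a constant $B\neq0$. The real polynomials annihilated by $\partial^2$ are exactly the elements of $\cS$, so $g-\Re(Bx^2)\in\cS$. This contradicts Lemma~\ref{conic}. Hence $\partial^2v=0$ and $v\in\cS$. $\Box$

\subsection{Turning about one foot}\label{sec32}

From now on $\delta>0$ is fixed. We call a continuous function $u:\bbC\to\bbR$ \textit{$\eta$-positive} if there are maps of the form (\ref{feet}) on $\bbC\times\bbT$, with $\|e_j\|\le\eta$, such that
\begin{equation}\label{positive}
\sum\lambda_j\,u\big(x_j(c,\theta)\big)\ge0\qquad\text{for } |c|\le\delta,\ \theta\in\bbT .
\end{equation}
We always assume $\eta\le\frac12\min(1,\delta)$.

For given $k$, $x$ and $\theta$ the equation $x_k(c,\theta)=x$ reads $c=x-wp_k-e_k(c,\theta)$. By the contraction principle it has a unique solution $c(x,\theta)$, with Lipschitz constant bounded independently of $\eta$. The other feet are then at the points
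\begin{equation}\label{y}
y_{kl}(x,\theta)=x+w(p_l-p_k)+e_{kl}(x,\theta),\qquad \|e_{kl}\|\le C\eta,
\end{equation}
where $e_{kl}=(e_l-e_k)(c(x,\theta),\theta)$. So (\ref{positive}) gives
\begin{equation}\label{pivot}
-\lambda_ku(x)\le\sum_{l\ne k}\lambda_l\,u\big(y_{kl}(x,\theta)\big)
\qquad\text{if } |x-wp_k|\le\delta/2 .
\end{equation}
Since the $\lambda_k$ have both signs, (\ref{pivot}) bounds $u(x)$ from above and from below.

\begin{lemma}\label{growth}
Let $d>0$ be sufficiently small and $d'=d+d^4/2$. Then for all sufficiently small $\eta$ every $\eta$-positive function satisfies
$$\max_{A_{d'}}|u|\le C\max_{A_d}|u| .$$
\end{lemma}
\textsl{Proof.} Fix $k$. Let $x=\rho e^{i\varphi}$ with $|\rho-1|\le d+d^4$, and choose $\theta$ so that $wp_k=e^{i(\varphi+t)}$ with $0\le t\le d^{3/2}$. For small $d$ we have $|x-wp_k|\le2d\le\delta/2$, so (\ref{pivot}) applies. For $l\ne k$ put $q=p_l/p_k$. The point $y=x+w(p_l-p_k)$ satisfies
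$$|y|=|\rho+e^{it}(q-1)|=1+(\rho-1)\Re q+O(d^{3/2}).$$
If $q\ne-1$, then $|\Re q|<1$, and $y$ lies in the interior of $A_d$ for small $d$. If $q=-1$, then
$$|y|^2=(2-\rho)^2+4\rho(1-\cos t).$$

For $1+d\le\rho\le1+d+d^4$ take $t=d^{3/2}$. The last expression equals $(1-d)^2+2d^3+O(d^4)$, so again $y$ is interior to $A_d$. For small $\eta$ all the points $y_{kl}$ lie in $A_d$. Using (\ref{pivot}) with one $\lambda_k$ of each sign, we get the required bound on the annulus $A'=\{1-d\le|x|\le1+d+d^4\}$.

For $1-d'\le\rho\le1-d$ take $t=0$. If $q=-1$, then $|y|=2-\rho\le1+d'$. So for small $\eta$ all the points $y_{kl}$ lie in $A'$, and a second application of (\ref{pivot}) gives the bound on the rest of $A_{d'}$. $\Box$

\section{Global results}\label{sec4}

\subsection{Moving axis}\label{sec41}

If $e_j=0$, the sum in (\ref{positive}) has mean zero in $\theta$, so it cannot be positive. This is Martin's heuristic argument for the conjecture \cite[\S4]{Ma}. The next Theorem shows that a form of it survives small Lipschitz perturbations of the feet, uniformly in $u$. The proof is a blow-up argument of the kind familiar from regularity theory.

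\begin{theorem}\label{rigid}
There are $d>0$ and $\eta\in(0,d]$ such that every $\eta$-positive function which is orthogonal to $\cS$ in $L^2(A_d)$ vanishes on $A_d$.
\end{theorem}
\textsl{Proof.} Fix $d$ and $d'$ as in Lemma~\ref{growth}, with $d'\le\delta/2$ and $d'<1$. Let $\Omega$ be the interior of $A_{d'}$. Suppose that no $\eta$ has the required property. Then there are $\eta_n\to0$ and $\eta_n$-positive functions $u_n$, orthogonal to $\cS$ on $A_d$, with $\max_{A_d}|u_n|=1$. Denote the corresponding maps (\ref{y}) by $y^n_{kl}$. By Lemma~\ref{growth} the $u_n$ are uniformly bounded on $\Omega$. Passing to a subsequence, we may assume that $u_n\to v$ weakly-$*$ in $L^\infty(\Omega)$.

\textit{Step 1: $v=0$.} Fix $\theta$, and integrate (\ref{positive}) in $c$ against a smooth function $\chi\ge0$ with compact support in $|c|<d'$. Lemma~\ref{weak} of the Appendix allows us to pass to the limit:
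$$\int\chi(c)\sum\lambda_j\,v(c+wp_j)\,dc\ge0 .$$
Let $v_\tau$ be the convolution of $v$ with a nonnegative mollifier of radius $\tau$. Then $\sum\lambda_jv_\tau(c+wp_j)\ge0$ for $|c|<d'-\tau$ and all $\theta$. The four functions $\theta\mapsto v_\tau(c+wp_j)$ have the same mean value, and $\sum\lambda_j=0$. So the sum vanishes identically, and $v_\tau\in\cS$ by Lemma~\ref{kernel}. Letting $\tau\to0$ we get $v\in\cS$. But $v$ is orthogonal to $\cS$ on $A_d$, hence $v=0$.

It remains to pass from weak to uniform convergence. For this we turn the table twice, first about one point and then about the points of an arc. Given $x\in\Omega$ and $k$, the choice $wp_k=x/|x|$ gives $|x-wp_k|<d'$. So there are an open neighborhood $U$ of $x$, a compact interval $J$ of positive length and a number $d''<d'$ such that
\begin{equation}\label{UJ}
|x'-wp_k|\le d''\qquad\text{for } x'\in U,\ \theta\in J .
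\end{equation}
For these $x'$ and $\theta$ inequality (\ref{pivot}) holds, and the points $x'+w(p_l-p_k)$ lie in $A_{d''}\subset\Omega$.

\textit{Step 2: averages over arcs tend to zero.} Let $\omega(s)=x_0+Re^{is}$, $s\in J_0$, be a compact circular arc in $\Omega$, where $R\in\bbC\setminus\{0\}$. Let $\|\omega_n-\omega\|\to0$. We claim that
\begin{equation}\label{arc}
\int_{J_0}u_n(\omega_n(s))\,ds\to0 .
\end{equation}
Fix $k$, and suppose first that the arc lies in one neighborhood $U$ as in (\ref{UJ}). For large $n$, (\ref{pivot}) gives
$$-\lambda_k|J|\int_{J_0}u_n(\omega_n(s))\,ds\le
\sum_{l\ne k}\lambda_l\iint_{J_0\times J}u_n\big(y^n_{kl}(\omega_n(s),\theta)\big)\,ds\,d\theta .$$
By (\ref{y}) the maps $(s,\theta)\mapsto y^n_{kl}(\omega_n(s),\theta)$ converge in the norm $\|\cdot\|$ to
$$x_0+Re^{is}+e^{i\theta}(p_l-p_k).$$
This map takes values in $\Omega$, and its Jacobian vanishes only on finitely many lines. By Lemma~\ref{weak} and Step~1 the right side tends to zero. Hence
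$$\limsup\Big(-\lambda_k\int_{J_0}u_n(\omega_n(s))\,ds\Big)\le0 .$$
The same follows for any arc by cutting it into short pieces. Taking $\lambda_k$ of both signs we get (\ref{arc}).

\textit{Step 3: the contradiction.} Choose $\xi_n\in A_d$ with $|u_n(\xi_n)|=1$. We may assume that $\xi_n\to\xi\in A_d\subset\Omega$ and that the sign of $u_n(\xi_n)$ is constant. Take $k$ with $-\lambda_ku_n(\xi_n)=|\lambda_k|$, and take $J$ as in (\ref{UJ}) for the point $\xi$. For large $n$,
$$|\lambda_k|\,|J|\le\sum_{l\ne k}\lambda_l\int_Ju_n\big(y^n_{kl}(\xi_n,\theta)\big)\,d\theta .$$
The curves $\theta\mapsto y^n_{kl}(\xi_n,\theta)$ converge in the norm $\|\cdot\|$ to the circular arcs $\xi+e^{i\theta}(p_l-p_k)$, which lie in $\Omega$. By (\ref{arc}) the right side tends to zero, while the left side is a positive constant. $\Box$

\medskip
\textsl{Proof of Theorem~\ref{main}.} Take $d$ and $\eta$ from Theorem~\ref{rigid}. For small $\ee$ Lemma~\ref{tripod} gives $\|e_j\|\le\eta$.

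We choose $a$, $b$, $\kappa$ so that the function (\ref{u}) is orthogonal to $\cS$ in $L^2(A_d)$. This is a linear system in four real unknowns. Its matrix differs by $O(m^2)$ from the Gram matrix of a basis of $\cS$, and its right side is $O(m)$. So for small $\ee$ it has a solution, and $\kappa=O(m)$. The last factor in (\ref{identity}) is then $1+O(m^2)>0$. All these smallness conditions involve only the table and $\delta$, and they define $\ee_0$.

If the continuous function $\Delta$ takes both signs on the connected set $\{|c|\le\delta\}\times\bbT$, it has a zero there. Otherwise (\ref{identity}) shows that $u$ or $-u$ is $\eta$-positive, and $u=0$ on $A_d$ by Theorem~\ref{rigid}. This means that the terrain over $A_d$ lies on the sphere or plane $z=a+\langle b,x\rangle+\kappa(|x|^2+z^2)$. For $c=0$ all the points $x_j$ lie in $A_d$, because $\eta\le d$. So (\ref{identity}) gives $\Delta(0,\theta)=0$. $\Box$

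\medskip
\textsl{Proof of Theorem~\ref{martin}.} Subtract the constant $f(0)$, and extend $f$ to $\bbC$ by composing it with the nearest point projection onto the disc. Then $\ee\le(1+\delta)L_0(1+L_0)$, which is at most $\ee_0$ for small $L_0$. Theorem~\ref{main} gives an equilibrium position with $|c|\le\delta$. By (\ref{pos}) its feet satisfy $|x_j|\le1+\delta$, so they lie on the original graph. $\Box$

\textit{Remark}. Near any of its points a $C^1$ surface is a graph of arbitrarily small slope over its tangent plane. The same is true for a convex surface near a point with a unique supporting plane. Rescaling Theorem~\ref{martin}, we see that for every circular quadrangle $Q$, every $C^1$ surface and every convex surface contains a congruent copy of $rQ$ for all sufficiently small $r>0$. No curvature is assumed to exist, and umbilic points need not be excluded.

\subsection{Fixed axis}\label{sec42}

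Now we show that as a rule one cannot take $\delta=0$. Normalize $\alpha_1=0$, and call a triple of angles \textit{independent} if these angles and $2\pi$ are linearly independent over the rationals.

\begin{theorem}\label{fixed}
Let $\alpha_2,\alpha_3,\alpha_4$ be independent. Then there are smooth terrains with arbitrarily small Lipschitz constant on which the table has no upright equilibrium position with $c=0$.
\end{theorem}

The two examples of \cite[Theorem~C]{Go} are built on a \textit{degenerate mode}, that is, an integer $N\ge2$ with $\sum\lambda_jp_j^N=0$. We borrow this idea, but use a high mode which is only nearly degenerate. The terrain is then corrected in a very thin layer around the circle. Two Lemmas provide the mode and the correction.

Fix real numbers $\mu_j$ with $\sum\mu_j=1$ and $\sum\mu_jp_j=0$.

\begin{lemma}\label{gamma}
There are $\gamma_1=0$ and independent $\gamma_2,\gamma_3,\gamma_4$ such that
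$$\sum\lambda_je^{i\gamma_j}=0,\qquad b_0:=\sum\mu_je^{i\gamma_j}\ne0 .$$
\end{lemma}
\textsl{Proof.} The first equation holds at $\gamma=\alpha$. There its partial derivatives $i\lambda_jp_j$, $j=2,3,4$, span the plane, so the nearby solutions form an analytic arc. A nontrivial rational relation between $\gamma_2,\gamma_3,\gamma_4,2\pi$ fails at $\alpha$, hence it holds at no more than countably many points of the arc. So we can choose an independent solution $\gamma\ne\pm\alpha$ modulo $2\pi$.

The vectors $(1)$, $(p_j)$, $(\bar p_j)$ span the annihilator of $(\lambda_j)$ in $\bbC^4$. Therefore $e^{i\gamma_j}=b_0+b_1p_j+b_2\bar p_j$ for some $b_1$, $b_2$. If $b_0=0$, then $|b_1p_j^2+b_2|=1$, so $\Re(b_1\bar b_2p_j^2)$ does not depend on $j$. The four points $p_j^2$ of the unit circle are distinct, which forces $b_1b_2=0$. Since $p_1=e^{i\gamma_1}=1$, this gives $\gamma=\pm\alpha$, a contradiction. $\Box$

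For $(\theta,t)\in\bbT^2$ put $\theta_j=\theta+\alpha_j$, $t_j=t+\gamma_j$ and
$$H_0(t)=\sum\mu_j\cos t_j=\Re(b_0e^{it}),\qquad
\Phi_j(\theta,t)=\big(\theta_j,\,t_j,\,H_0(t)\cos\theta_j\big).$$

\begin{lemma}\label{Psi}
There is a smooth function $\Psi$ with compact support on $\bbT^2\times\bbR$ such that $\sum\lambda_j\,\Psi\circ\Phi_j>0$ everywhere on $\bbT^2$.
\end{lemma}
\textsl{Proof.} Otherwise the linear space of these sums misses the open cone of positive functions in $C(\bbT^2)$. By the Hahn--Banach theorem there is a probability measure $\nu$ on $\bbT^2$ with
\begin{equation}\label{nu}
\sum\lambda_j\,(\Phi_j)_*\nu=0 .
\end{equation}

Let $\nu_1$ be the distribution of $\theta$ under $\nu$. Projecting (\ref{nu}) to the first coordinate we get $\sum\lambda_j\nu_1(E-\alpha_j)=0$ for all Borel sets $E$. For fixed $\theta$ the points $\theta+n_2\alpha_2+n_3\alpha_3+n_4\alpha_4$, $n\in{\mathbb Z}^3$, are distinct, so their masses form a summable function on ${\mathbb Z}^3$. Its Fourier series is continuous, and its product with $\lambda_1+\lambda_2\zeta_2+\lambda_3\zeta_3+\lambda_4\zeta_4$ vanishes on the torus $|\zeta_2|=|\zeta_3|=|\zeta_4|=1$. This polynomial is nonzero on a dense set, so all the masses vanish. Thus $\nu_1$ has no atoms. The same argument with $\gamma_j$ applies to the distribution of $t$. Hence $\nu$ gives no mass to the circles $\theta=\mathrm{const}$ and $t=\mathrm{const}$.

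For $j\ge2$ the point $\Phi_1(\theta,t)$ lies in $\Phi_j(\bbT^2)$ only if
$$\big(H_0(t)-H_0(t-\gamma_j)\big)\cos\theta=0 .$$
Since $b_0\ne0$ and $e^{i\gamma_j}\ne1$, this equation defines a finite union of such circles. So the complement of $\bigcup_{j\ge2}\Phi_j(\bbT^2)$ has measure $1$ for $(\Phi_1)_*\nu$ and measure $0$ for the other three measures. This contradicts (\ref{nu}). $\Box$

\medskip
\textsl{Proof of Theorem~\ref{fixed}.} Multiplying $\Psi$ by a large constant, we may assume that on $\bbT^2$
\begin{equation}\label{G}
G(\theta,t):=\sum\lambda_j\Big(H_0(t)\sin\theta_j\sin t_j+\Psi\big(\Phi_j(\theta,t)\big)\Big)\ge1 .
\end{equation}
In this proof $\ee>0$ denotes a free small parameter. By Kronecker's theorem there is an integer $N\ge\ee^{-2}$ such that $N\alpha_j$ is within $\ee^4$ of $\gamma_j$ modulo $2\pi$ for all $j$. Fix a smooth function $\beta(r)$, supported in $(\frac12,\frac32)$ and equal to $1$ near $r=1$, and put
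$$f(re^{i\varphi})=\frac{\ee}{N}\,\beta(r)\Big(\cos N\varphi+\ee^2\,\Psi\big(\varphi,\,N\varphi,\,N(r-1)/\ee^2\big)\Big).$$
Then $\sup|f|=O(\ee/N)$ and $\Lip f=O(\ee)$. Here and below the constants are independent of $\ee$ and $N$.

We claim that there is no upright equilibrium position whose center lies on the \textit{inclined} line $\ell=\{(\ee h,h):h\in\bbR\}$. Suppose that (\ref{pos}) is one, with $c=\ee h$. From $z_j=f(x_j)$ we get $|h|+|\sigma|=O(\ee/N)$. Write $h=H\ee/N$, so that $H=O(1)$ and
$$x_j=e^{i\theta_j}+\frac{\ee^2}{N}H+O(\ee^2/N^2).$$
Put $t=N\theta$. The polar coordinates $r_j$, $\varphi_j$ of $x_j$ satisfy $\varphi_j=\theta_j+O(\ee^2)$ and
$$N(r_j-1)/\ee^2=H\cos\theta_j+O(\ee^2),\qquad
N\varphi_j=t_j-\ee^2H\sin\theta_j+O(\ee^4),$$
the angles being taken modulo $2\pi$. Therefore
\begin{equation}\label{expand}
\frac N\ee f(x_j)=\cos t_j+\ee^2\Big(H\sin\theta_j\sin t_j+\Psi(\theta_j,t_j,H\cos\theta_j)\Big)+O(\ee^4).
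\end{equation}

By (\ref{pos}) we have $\sum\mu_jz_j=h$ and $\sum\lambda_jz_j=0$. The first relation and (\ref{expand}) give $H=H_0(t)+O(\ee^2)$. By Lemma~\ref{gamma} we have $\sum\lambda_j\cos t_j=0$, so the second relation becomes
$$0=\ee^2G(\theta,t)+O(\ee^4).$$
For small $\ee$ this contradicts (\ref{G}), and the claim is proved.

Finally, rotate space through the angle $\arctan\ee$ so that $\ell$ becomes the vertical axis. The terrain remains the graph of a smooth function with Lipschitz constant $O(\ee)$. A table standing on it is inclined by $O(\ee)$ in either coordinate system, so the upright equilibrium positions are the same in both. $\Box$

\textit{Remark}. It is asked in \cite[\S1.5]{Go} whether the generic tables, those with no degenerate modes whose feet are not vertices of a regular polygon, can be balanced about a fixed axis on every terrain of small slope. We have $\lambda_j=\Lambda p_j/\prod_{l\ne j}(p_j-p_l)$, so $\sum\lambda_jp_j^N$ is $\Lambda$ times the complete symmetric polynomial of degree $N-2$ in $p_1,\ldots,p_4$. Hence almost every table has independent angles and no degenerate modes. By Theorem~\ref{fixed} the answer is negative for all such tables.

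\appendix

\section*{Appendix}

\begin{lemma}\label{weak}
Let $\Omega\subset\bbC$ be open, and let the uniformly bounded continuous functions $u_n$ converge to $v$ weakly-$*$ in $L^\infty(\Omega)$. Let $K\subset\bbR^2$ be a compact disc or rectangle, and let $\psi:K\to\Omega$ be a smooth map whose Jacobian is nonzero almost everywhere. If $\|\psi_n-\psi\|\to0$, then for every continuous function $\chi$ on $K$
$$\int_K\chi\cdot(u_n\circ\psi_n)\to\int_K\chi\cdot(v\circ\psi).$$
\end{lemma}
\textsl{Proof.} For large $n$ we have $\psi_n(K)\subset\Omega$, and the functions $u_n\circ\psi_n$ are uniformly bounded. So we may approximate $\chi$ in $L^1$ and use a partition of unity. This reduces the statement to the case where $\chi$ has compact support in an open disc $D\subset K$ on which $\psi$ is a bi-Lipschitz diffeomorphism.

Then $\chi=(\rho\circ\psi)\,|\det d\psi|$ on $D$, where $\rho$ is continuous with compact support in $\psi(D)$. For large $n$ the maps $\psi_n$ are bi-Lipschitz on $D$, and $\psi_n(D)$ contains the support of $\rho$ by invariance of the degree. Moreover $\rho\circ\psi_n\to\rho\circ\psi$ uniformly and $\det d\psi_n\to\det d\psi$ in $L^\infty(D)$. The change of variables formula for Lipschitz maps gives
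$$\int_D\chi\cdot(u_n\circ\psi_n)=\int_D\big((\rho u_n)\circ\psi_n\big)\,|\det d\psi_n|+o(1)=\int_\Omega\rho\,u_n+o(1).$$
The last integral tends to $\int_\Omega\rho\,v=\int_D\chi\cdot(v\circ\psi)$. $\Box$

\end{document}
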